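# The number of disjoint incompressible surfaces in 3-manifolds with a given Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $\mathcal C(g,b)$ be the largest number of disjoint, non-parallel incompressible surfaces with first Betti number less than $b$ in a compact orientable irreducible 3-manifold of Heegaard genus at most $g$. Eudave-Muñoz and Shor gave an upper bound of order $g^2 9^b$. We show that $\mathcal C(g,b)$ has order exactly $b^{3g-4}$ for fixed $g\ge2$, and order exactly $g$ for fixed $b$. We determine $\log(\mathcal C(g,b)/g)$ up to a constant factor in the whole range. We also prove a universal bound with the rank of the fundamental group in place of the Heegaard genus.

**AMS Classification** 57N10; 20E08

**Keywords** Incompressible surface, Heegaard genus, rank, accessibility.

## 1 Introduction

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold, with or without boundary. Surfaces in $M$ are compact, connected and properly embedded unless we say otherwise, and they are not spheres. Call a collection of disjoint incompressible surfaces *$b$-bounded* if each has $b_1<b$, no two are parallel, and none is a boundary parallel annulus or disk.

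Freedman and Freedman [FF] extended Kneser–Haken finiteness by showing that the size of a $b$-bounded collection is bounded in terms of $M$ and $b$. Eudave-Muñoz and Shor showed that only the Heegaard genus of $M$ matters. Write $\mathcal C(g,b)$ for the largest size of a $b$-bounded collection in a manifold of Heegaard genus at most $g$.

**Theorem 1** (Eudave-Muñoz and Shor [ES]) *There are quadratic polynomials $p_1,p_2$ with $\mathcal C(g,b)\le p_1(g)+p_2(g)3^{2b-2}$.*

In the other direction, Eudave-Muñoz [E] constructed closed manifolds of Heegaard genus 2 containing $n$ disjoint, non-parallel incompressible surfaces of genus $n$. So the growth in $b$ is at least linear and at most exponential. We know of no later improvement of either bound. The polynomial bounds of Lackenby and Tsvietkova [LT] count isotopy classes in hyperbolic manifolds, which is a different problem. We find the true rate of growth.

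**Theorem 2** (Main theorem) *There is an absolute constant $A$ such that, for all $g\ge2$ and $b\ge1$,*

$$\left\lfloor \frac b{51g}\right\rfloor^{3g-4}\le\ \mathcal C(g,b)\ \le\ A^g\binom{2b+3g-4}{3g-4},\tag{a}$$

$$g\,2^{\min(g,\,b/102)-3}\le\ \mathcal C(g,b)\ \le\ 8g\,2^{3b/2}.\tag{b}$$

*For $b\ge204$ the lower bounds are realized in closed manifolds. In particular, with absolute implied constants,*

$$\log\frac{\mathcal C(g,b)}g\asymp\min(g,b)\,\log\Big(2+\frac bg\Big).$$

The upper bound in (b) needs no Heegaard splitting. A manifold of Heegaard genus $g$ has rank at most $2g$, so that bound follows from the next theorem.

**Theorem 3** *If $\pi_1M$ is generated by $r$ elements, then every $b$-bounded collection in $M$ has at most $4r\,2^{3b/2}$ members.*

The proofs go as follows. For the upper bound in (a) we reduce to compression bodies and count bad regions, as in [ES], and we use boundary compressions, as in [FF]. The new step is an induction in a product $\Sigma\times I$. As long as some curve of $\Sigma$ survives the compressions, we can cut along it. Once none survives, every surface has lost Euler characteristic. This gives Pascal's recursion.

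For Theorem 3 we bound chains of intersections of surface subgroups and then fold. The weight that halves when an edge group grows is due to Weidmann [We], and was extended to families of subgroups of finite height by Hill [Hi].

The examples are level sets of a function on a Heegaard splitting, in which $3g-4$ nested routines run like the digits of a counter. Describing surfaces by their level curves goes back to [FH], and our blocks and tubes are like those of [Mi].

For closed manifolds we obtain the following.

**Corollary 4** *Fix $g\ge2$. The largest number of disjoint, non-parallel incompressible surfaces of genus less than $h$ in a closed orientable irreducible 3-manifold of Heegaard genus $g$ has order exactly $h^{3g-4}$ as $h\to\infty$.*

## 2 Proof of the upper bounds

Compression bodies include handlebodies and products. We use three known results. The first combines Theorems A and B of [ES].

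**Theorem A** ([ST], [Sc]) *Let $M$ have Heegaard genus at most $g$, where $g\geq 2$. Let $F$ be a disjoint union of two-sided incompressible surfaces, none a disk. There is a closed, possibly disconnected, surface $Q$ that cuts $M$ into at most $2g$ compression bodies of genus at most $g$, and meets $F$ only in curves essential in both.*

**Theorem B** ([Wa, §3]) *Let $R$ be a compact orientable surface other than a sphere. A two-sided incompressible surface in $R\times I$ with boundary, possibly empty, in $R\times\{1\}$ is parallel into $R\times\{1\}$. One with boundary in $\partial R\times I$ is isotopic to a level, or is an annulus or disk parallel into $\partial R\times I$.*

**Theorem C** ([Mc], [He, Theorem 10.2]) *Let $Z$ be an orientable irreducible 3-manifold with finitely generated fundamental group. Every compact 2-submanifold of $\partial Z$ lies in the boundary of a compact irreducible core of $Z$. If $Z$ is compact and a connected surface $P\subset\partial Z$, not a sphere, induces an isomorphism on $\pi_1$, then $(Z,P)\cong(P\times I,P\times\{0\})$.*

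We also use the standard fact that a two-sided incompressible and $\partial$-incompressible surface in a compression body $W$ is a disk, a vertical annulus, or a closed surface parallel into $\partial_-W$.

A union of disjoint one-sided surfaces does not separate $M$. So there are at most $\dim H^1(M;\mathbb Z_2)\le\operatorname{rank}\pi_1M$ of them.

**Counting regions.** Let $X$ be a compact orientable irreducible 3-manifold with a possibly empty set of disjoint essential curves in $\partial X$, called *corners*. They divide $\partial X$ into *faces*. In a product $\Sigma\times J$ the corners are $\partial\Sigma\times\partial J$. When we cut along a surface, its boundary curves become corners.

A *system* $F$ is a disjoint union of two-sided incompressible surfaces missing the corners, none of which is a boundary parallel disk or an annulus parallel into a face. A *region* is a component of $X$ cut along $F$. It is *good* if it contains no corner and is an $I$-bundle whose $\partial I$-bundle is its frontier. Let $\operatorname{bad}(F)$ be the number of other regions. Two components of $F$ are in the same *class* if they cobound a product containing no corner.

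**Lemma 5** *Let $F$ be a system in $X$.*

1. *Suppose a surface $Q$ misses the corners, meets $F$ in closed curves, and cuts $F$ into systems $F_i$. Then $\operatorname{bad}(F)\le\sum\operatorname{bad}(F_i)$.*
2. *Deleting $q$ classes lowers $\operatorname{bad}(F)$ by at most $2q$.*
3. *The boundary parallel components lie in at most $5\gamma+3\kappa$ classes, where $\gamma$ is the total genus of $\partial X$ and $\kappa$ is the number of corners.*

**Proof** (1) Good regions glued along vertical annuli form a good region.

(2) By Theorem B, the regions between two members of a class are good products. So deleting all but one member changes nothing. Deleting the last one affects at most two regions.

(3) Choose one component from each class. By Theorem B their regions of parallelism can be chosen nested or disjoint, and then so are the corresponding subsurfaces $R_i\subset\partial X$. The annular $R_i$ contain distinct nonempty sets of corners, which are nested or disjoint. There are at most $2\kappa$ such sets.

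For the others, take a pants decomposition of the non-torus components of $\partial X$ compatible with all $\partial R_i$. Each non-annular $R_i$ is a whole torus, or it contains a pair of pants, a non-peripheral pants curve or a corner that no smaller non-annular $R_j$ contains in the same way. Hence there are at most $5\gamma+\kappa$ of them. ∎

For a surface $\Sigma$ with $\chi(\Sigma)<0$, put $\xi(\Sigma)=3\operatorname{genus}(\Sigma)-3+|\partial\Sigma|$. A system $F$ in $\Sigma\times[0,N]$, with boundary in the two ends, is *layered* if the following hold for each integer $0\le i<N$.

- $F$ meets the levels $i$ and $i+1$ in essential curves, whose projections to $\Sigma$ can be isotoped apart.
- $F$ meets $\Sigma\times[i,i+1]$ in vertical annuli and at most one other component, which has $\chi=-1$.

Cutting a layered system along an integer level gives layered systems. The same is true of cutting along a non-peripheral vertical annulus disjoint from it. Every annulus in a layered system is vertical.

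**Lemma 6** *There is an absolute constant $A_0$ with the following property. If $\xi\geq 1$, $\xi(\Sigma)\le\xi$, and every component of the layered system $F$ has $-\chi\le k$, then*

$$\operatorname{bad}(F)\le A_0\,3^\xi\binom{k+\xi-1}{\xi-1}.$$

**Proof** Let $\phi(\xi,k)$ be the supremum of $\operatorname{bad}(F)$ over such systems. A system of vertical annuli, or a system in a single layer, has $O(\xi)$ classes. In particular $\phi(\xi,0)=O(\xi)$.

Put $X=\Sigma\times[0,N]$ and delete the boundary parallel components of $F$. By Lemma 5 this costs $O(\xi)$. *Every remaining component meets every integer level in a non-peripheral curve.* Otherwise it misses a spine of that level, or the whole level if $\Sigma$ is closed. Push this spine or level into the interior of $X$. The complement of its neighbourhood is $\partial X\times I$, so the component is boundary parallel by Theorem B.

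If nothing remains we are done. This is always so when $\xi(\Sigma)=0$.

Suppose $\xi(\Sigma)=1$. Disjoint non-peripheral curves in $\Sigma$ are isotopic, so the non-peripheral curves on all integer levels are parallel to one curve $c$. Take an annulus isotopic to $c\times[0,N]$ that misses $\partial F$ and meets $F$ minimally. It cuts $F$ into systems in one or two copies of (pair of pants)$\times I$. All their boundary curves are parallel to corners, so they can be slid into the top face. By Theorem B all components are boundary parallel. Lemma 5 now gives $\phi(1,k)=O(1)$, independently of $k$.

Suppose $\xi\ge2$ and $k\geq 1$. Let $t$ be the largest integer such that $F\cap(\Sigma\times[0,t])$ contains a non-peripheral vertical annulus, allowing $t=0$. Cut $\Sigma\times[0,t]$ along a parallel copy of this annulus. We get at most two products of smaller complexity, which contribute at most $2\phi(\xi-1,k)$.

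If $t<N$, the next layer contributes $O(\xi)$. Each component $P$ of $F$ has a non-peripheral curve at level $0$. By the choice of $t$, the component of $P\cap(\Sigma\times[0,t+1])$ containing this curve has $\chi<0$. No piece has $\chi>0$, so all components above level $t+1$ have $-\chi\le k-1$. Thus, for $A_0$ large enough,

$$\phi(\xi,k)\le2\phi(\xi-1,k)+\phi(\xi,k-1)+A_0\xi .$$

Since $\xi\le3^{\xi-1}$, the lemma follows by induction from Pascal's identity. ∎

**Lemma 7** *There is an absolute constant $A_1$ with the following property. Let $W$ be a compression body of genus at most $g$, where $g\geq 2$, without corners. Let $F$ be a system in $W$ whose components have $b_1<b$. Then $\operatorname{bad}(F)\le A_1^g\binom{2b+3g-4}{3g-4}$.*

**Proof** If a component is $\partial$-compressible, an outermost arc argument gives a $\partial$-compression of $F$, along an essential arc, by a disk whose interior misses $F$. Perform it and discard any boundary parallel annuli produced. A boundary parallel disk could only come from a boundary parallel annulus, so the result is again a system. Call this *peeling*.

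Peeling amounts to removing a collar of a component of $\partial W$, and $F$ meets this collar as in a layer. The exceptional component is a pair of pants with the discarded annuli attached. The old and new boundary curves can be made disjoint because $F$ is two-sided. Every component in the collar meets its outer end.

Peeling never raises the sum of the first Betti numbers, and lowers it whenever a disk appears. It raises $\chi$ by one. So the process stops, and a component $P$ that is not a disk produces at most $b_1(P)$ disks.

We obtain a decomposition of $W$ into collars of its boundary components and a smaller copy $W'$. The surface $F\cap W'$ consists of disks, vertical annuli and closed boundary parallel surfaces, which lie in at most $4g$ classes. Each component of $F$ in a collar meets $\partial W$ and has $-\chi\le2b$.

Suppose the part of $F$ in a collar has a compressing disk $D$ there. Then $\partial D$ bounds a disk $D'\subset F$, which meets $W'$ in one or more disk components. By irreducibility, replacing $D'$ by $D$ is an isotopy of $F$. It removes these disks and preserves the properties just listed. After finitely many such isotopies, $F$ meets each collar in a system.

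A system in a torus collar has at most one class. In any other collar, delete the closed components, which form at most one class, and peel again inside the collar. No disks can appear, so only vertical annuli are left at the end. This exhibits the system as layered. Lemma 6 applies with $\xi=3g-3$ and $k=2b$. There are at most $g+1$ collars, and Lemma 5 finishes the proof. ∎

**Proof of the upper bound in Theorem 2(a)** Take a $b$-bounded collection in $M$. Discard the one-sided surfaces and the disks, of which there are $O(g)$. Let $F$ be the union of the remaining $n$ surfaces, and assume $n\geq 2$.

Choose $Q$ as in Theorem A with $|Q\cap F|$ least. In each compression body the pieces of $F$ are incompressible and have $b_1<b$. None is an annulus parallel into $Q$, since an innermost one could be pushed across $Q$. So they form systems, and

$$\operatorname{bad}(F)\le2gA_1^g\binom{2b+3g-4}{3g-4}.$$

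There are more than $n-2g$ regions, because $b_1(M)\le2g$. No good region is a product, because no two surfaces are parallel. At most $2g$ are twisted, because each of these contains a one-sided surface. Hence $n\le\operatorname{bad}(F)+4g$. ∎

**The rank.** For a group $G$ acting on a tree, let $\mathcal H$ consist of the trivial group and all finite intersections of edge stabilizers. The next lemma is in the spirit of characteristic submanifold theory [J]; we give a direct proof.

**Lemma 8** *Let $G=\pi_1M$ act on the tree dual to a disjoint union of two-sided incompressible surfaces with $b_1<b$. Every strictly increasing chain in $\mathcal H$ has at most $3(b-1)/2$ steps.*

**Proof** Let the edge $e$ correspond to a lift $\tilde P$ of a surface $P$, so $G_e=\pi_1P$. Call a subgroup of $G_e$ *geometric* if it is conjugate to the group of a compact connected $\pi_1$-injective subsurface. Putting subsurfaces in minimal position shows that intersections of geometric subgroups are geometric. A proper inclusion strictly increases $3\operatorname{genus}+|\partial|$ of the subsurface, and this number lies between $1$ and $1+3b_1(P)/2$. So it suffices to show that $H=G_e\cap G_{e'}$ is geometric for each edge $e'\neq e$.

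Let $\tilde P'$ correspond to $e'$. The edges $G_ee'$ are on the same side of $e$ and at the same distance from it. Hence $\tilde P$ and the surfaces $G_e\tilde P'$ form the frontier of a simply connected $G_e$-invariant submanifold of $\tilde M$. Its quotient $Z$ is irreducible and has fundamental group $G_e$. The boundary of $Z$ contains the disjoint surfaces $P$ and $P'=\tilde P'/H$.

Let $R\subset P'$ be compact, connected and $\pi_1$-injective. By Theorem C, $P\cup R$ lies in the boundary of a core $P\times I$, with $P=P\times\{0\}$. So $R$ can be pushed into $P\times\{1\}$, and $\pi_1R$ is geometric. Thus $H$ is an increasing union of geometric subgroups. By the bound on chains it equals one of them. ∎

**Lemma 9** (compare [We], [Hi]) *Let $G$ be generated by $r$ elements and act minimally, without inversions, on a tree $T$ with at least one edge. Suppose chains in $\mathcal H$ have at most $\ell$ steps. Suppose no vertex of $T/G$ has valence two with both edge groups equal to its vertex group. Then $T/G$ has at most $2(r-1)(2^{\ell+1}-1)$ vertices.*

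**Proof** For $H\in\mathcal H$ put $\omega(H)=2^{j+1}-1$, where $j$ is the greatest number of steps in a chain ascending from $H$. Then

$$H\subsetneq H'\quad\Longrightarrow\quad\omega(H)\ge2\omega(H')+1.$$

A *model* consists of a connected $G$-graph $Y$ with finite quotient, an equivariant map $p\colon Y\to T$ taking edges to edges, and an invariant set of *full* vertices. We require that a full vertex $v$ has stabilizer $Y_v=G_{p(v)}$, and that all other vertex and edge stabilizers lie in $\mathcal H$. The *weight* of the model is

$$\sum_e\omega(Y_e)-\sum_{v\text{ not full}}\omega(Y_v),$$

summed over orbits. To *fill* a vertex is to identify the vertices of its orbit that have the same image in $T$, and declare them full.

A subdivided Cayley graph gives a model of weight $(r-1)\omega(1)$. Among models of at most this weight, choose one minimizing $\sum_e\omega(Y_e)$. We show that $p$ is locally injective.

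Suppose first that an edge $e$ from $v$ to $v'$ has $Y_e\ne E$, where $E=Y_v\cap G_{p(e)}\in\mathcal H$. Equivariantly identify the edges $Ee$, together with their endpoints. There are three cases.

- If $v'$ is full, the weight drops.
- If $v'$ is not full and $Y_{v'}=Y_e$, both groups become $E$ and the weight is unchanged.
- Otherwise fill the image of $v'$. The weight changes by $\omega(E)-\omega(Y_e)+\omega(Y_{v'})<0$.

Each case contradicts the choice of $Y$.

Now suppose distinct edges from $v$ to $v_1$ and to $v_2$ have the same image. By the previous paragraph they have the same stabilizer $E$. They lie in different orbits, since there are no inversions. Fold them equivariantly, which removes a term $\omega(E)$ from the edge sum.

If $v_1,v_2$ lie in different orbits and one of them is not full and has stabilizer $E$, that orbit is absorbed into the other and the weight is unchanged. Otherwise fill the resulting vertex. This removes from the vertex sum at most one term of size at most $\omega(E)$, or two terms each less than $\omega(E)/2$. Again we contradict the choice of $Y$.

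So $p$ is injective, and it is onto by minimality. Share each edge term equally between its two ends. A full vertex then contributes at least $1/2$ to the weight. Any other vertex has valence at least three or an incident edge group that is a proper subgroup, so it also contributes at least $1/2$. ∎

**Proof of Theorem 3** Discard the one-sided surfaces and the boundary parallel ones. By Lemma 5(3) there are at most $6r$ of these, since $\partial M$ has total genus at most $b_1(M)\le r$. Suppose at least two surfaces remain.

By Theorem C, a vertex of valence one in their dual graph whose edge group is the whole vertex group gives a boundary parallel surface. A vertex of valence two with both edge groups equal to the vertex group gives a parallel pair. Neither occurs, so Lemmas 8 and 9 apply with $\ell=\lfloor3(b-1)/2\rfloor$. The dual graph has first Betti number at most $r$, so it has at most $r2^{\ell+2}$ edges. Finally, $2^{\ell+2}+6\le4\cdot2^{3b/2}$. ∎

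## 3 Examples and estimates

Call a multicurve on the boundary of a handlebody *thick* if it meets every essential disk at least five times. We use Kobayashi's criterion by seams ([K]; see also [Y]).

**Lemma 10**

1. *Let $\Sigma$ have nonempty boundary and let $c,c'$ be non-peripheral curves in it. After applying to each a homeomorphism of $\Sigma$ preserving every boundary component, $c\times\{0\}\cup c'\times\{1\}$ is thick in $\Sigma\times I$.*
2. *For $g\ge2$ there are a genus $g$ handlebody $V'$ and a curve $\rho\subset\partial V'$, meeting some meridian disk once, with the following property. Any non-peripheral curve in $C=\partial V'\setminus\rho$ is carried to a thick curve by a homeomorphism of $C$ preserving its two ends.*

**Proof** Suppose meridian disks cut the boundary of a handlebody into pairs of pants. Suppose a multicurve in minimal position has at least five arcs joining each two cuffs of each pair of pants. Then it is thick. Indeed, the boundary of an essential disk is a cuff, or it contains an arc in a pair of pants that returns to one cuff and separates the other two. In an $I$-bundle we use the vertical disks over arcs cutting the base into hexagons.

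(1) Choose the arcs so that each hexagon meets three different ones. Give them generic even integer weights $w$. In a hexagon with arcs $i,j,k$, give the angle between $i$ and $j$ the number $(w_i+w_j-w_k)/2$. These numbers are not constant around any boundary component of $\Sigma$.

For large even $N$, take the normal multicurves with coordinates $N+w$ and $N-w$, and delete their peripheral components. Around each boundary component, the first misses only the angles with least number and the second only those with greatest number. So together they cross every angle. The orbit of a curve under the pure mapping class group is dense in $\mathcal{PML}(\Sigma)$. We can therefore take $c$ and $c'$ long and projectively close to these two multicurves. Then every angle is crossed at least five times by one of them.

(2) Let $V'$ be the orientable $I$-bundle over a surface with $g$ crosscaps and one boundary component. Let $\rho$ be a lift to the $\partial I$-bundle of a two-sided curve through two crosscaps. Some vertical disk meets $\rho$ once. The core of the vertical boundary annulus is non-peripheral in $C$ and has an arc joining each two cuffs of each pair of pants. Take a long curve projectively close to it. ∎

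**Movies.** A *walk* is an edge path in the line with vertex set $\mathbb Z$, with backtracking allowed. Its reverse is $\bar w$. We write $x\to y\to z$ for the walk going straight from $x$ to $y$ and then straight to $z$.

Let $S$ be a closed orientable surface of genus $g$. A *configuration* is a decomposition of $S$ along curves into *pieces* with $\chi<0$. Thinking of the dual graph, we call the curves *edges*. Each piece has a position in $\mathbb Z$, and each edge carries a walk between the positions of its ends. The walk of an end is this walk read from that end. There are two moves.

- **Journey.** A piece travels along a nontrivial walk $w$. For each end at the piece, with walk $p$, choose a common initial segment $a$, so that $w=aw'$ and $p=ap'$. Replace $p$ by $\bar w'p'$. Thus the end first cancels $a$ and then lengthens its walk.
- **Collision.** Take a connected subgraph whose edges carry trivial walks. Merge its pieces along these edges into a surface $\Sigma$, and cut $\Sigma$ along new edges with trivial walks. Positions do not change.

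A *movie* is a sequence of moves in which each piece makes at most one journey between its creation and its destruction. A piece making none is *stationary*. We also require the following.

**(M1)** The first move is a collision at $0$ whose only incoming piece is $S$ cut along one edge, carrying $0\to n\to0$. The last is a collision at $n$ whose only outgoing piece is $S$ cut along one edge, carrying $n\to0\to n$.

**(M2)** Every edge carries a nontrivial walk at some time.

**(M3)** Apart from the two sides in (M1), the incoming side of each collision has a *marked* merged edge, and the outgoing side has a *marked* new edge. A marked edge is of one of two kinds. In the *first kind*, it borders a stationary piece on that side. In the *second kind*, it is shortened at both ends by the last steps of the incoming journeys, or lengthened at both ends by the first steps of the outgoing journeys.

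**Proposition 11** *Suppose that in some movie only pairs of pants travel, and they cross each half-integer at most $k$ times in all. Suppose a marked edge of the second kind occurs at every integer in $[0,n]$. Then a closed orientable irreducible manifold of Heegaard genus at most $g$ contains $n$ disjoint, non-parallel, two-sided incompressible surfaces with $-\chi\le k$.*

**Proof** *The manifold.* Build $S\times I$, with time as the second coordinate, from three kinds of sets:

- a *block* $\Sigma\times I$ for each collision;
- a product for the life of each piece;
- a *tube* $S^1\times Q$ for the life of each edge, where $Q$ is a rectangle.

We may choose how the incoming and outgoing pieces are identified with the ends of a block. By Lemma 10(1), we do this so that its two marked curves form a thick multicurve.

Let $U$ be the orientable $I$-bundle over a Möbius band. Glue its $\partial I$-bundle, an annulus, to a neighbourhood of $\rho$ in the handlebody $V'$ of Lemma 10(2). Since $\rho$ meets a meridian once, $V=V'\cup U$ is a genus $g$ handlebody, and the core of $U$ is a core of $V$.

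Attach a copy of $V$ to each end of $S\times I$, matching the free annulus of $\partial U$ with the edge in (M1). Count each $V'$ as part of the adjacent block, and choose the gluing so that the single marked curve of this block is thick. The resulting closed manifold $M$ has Heegaard genus at most $g$.

*The surfaces.* Define $f\colon M\to\mathbb R$ on blocks and pieces to be the position. On a tube let $f$ be constant on circles and follow the current walk along each horizontal segment of $Q$. On the first copy of $U$ let it run linearly from $0$ on the $\partial I$-bundle to $n$ on the Möbius band. On the second copy let it run from $n$ to $0$.

Put $F=f^{-1}(\mathbb Z+\frac12)$. It is a closed two-sided surface made of annuli and one pair of pants for each crossing of a half-integer. So its components have $0\le-\chi\le k$.

In a rectangle $Q$, each step of the walk sweeps out a chord of $f^{-1}(\mathbb Z+\frac12)$, and each vertex sweeps out a complementary polygon. By (M2) every polygon has a chord. We include each $U$ in its adjacent tube, which then fibres over a disk with one cone point of order two. Different steps at one vertex give different chords, except for the two steps joined around a cone point.

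Call a polygon *live* if it has at least two chords or a cone point. The other polygons are bigons, and we absorb their solid tori into the adjacent sets as collars. The annuli over the sides of live polygons other than chords are the *live annuli*. They cut each region $N$ of $M$ into parts of three types.

1. Solid tori over live polygons.
2. Products $Y\times I$, where a pair of pants $Y$ passes an intermediate vertex of its journey. Each end at $Y$ arrives and leaves along different steps, because cancelling precedes lengthening. So all three annuli $\partial Y\times I$ are live.
3. *Clusters*, which are unions of blocks glued along stationary pieces, with collars attached.

In parts of the first two types, an essential disk meets the cores of the live annuli at least twice. A marked curve of the second kind is the core of a live annulus. A marked curve of the first kind can be placed in a stationary piece, close to a boundary component.

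*Claim: an essential disk in a cluster meets the live cores at least three times.*

Stationary pieces are incompressible in the blocks, since a compressing disk could be made to miss the marked curves. In particular clusters are irreducible. Take the live cores disjoint from the boundaries of the stationary pieces. Among essential disks meeting the live cores at most twice, choose $D$ meeting the stationary pieces minimally.

There are no circles of intersection. There are no arcs inessential in a stationary piece either: cutting $D$ along an outermost one gives two disks that share its intersections with the live cores, and one of them is essential.

Let $D_0$ be an outermost subdisk of $D$, or $D$ itself if there are no arcs. It is an essential disk in a block. Its arc in a stationary piece meets the marked curves at most twice. The rest of its boundary meets them at most twice, at live cores. This contradicts thickness and proves the claim.

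Thus no part has an essential disk meeting the live cores fewer than twice. The usual innermost circle and outermost arc argument shows that the live annuli are incompressible and $\partial$-incompressible in $N$, and that $\partial N$ is incompressible. All parts are irreducible. Hence $F$ is incompressible and $M$ is irreducible.

At each integer in $[0,n]$ there is a cluster with a live annulus. If its region were a product, the live annuli in it would be vertical. The cluster would then be a product, with a vertical essential disk meeting the live cores twice. This contradicts the claim, so at least $n+1$ regions are not products.

By Theorem B, deleting one of two parallel components of $F$ does not change the number of such regions. When no parallel pair is left, at least $n$ components remain. ∎

**Proposition 12** *For $g\ge2$ and $m\ge1$ there is a movie as in Proposition 11 with $n=m^{3g-4}$ and $k=17m(3g-4)$.*

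**Proof** Put $\xi=3g-3$. Let $\Sigma_1$ be a four-holed sphere. For $2\le j\le\xi$, obtain $\Sigma_j$ from $\Sigma_{j-1}$ by gluing along a curve $\rho_j$, as follows. If $3\le j\le2g-2$, attach a pair of pants $Z_j$ to one boundary component. Otherwise glue two boundary components together. Then $\Sigma_2$ is a twice-holed torus and $\Sigma_\xi=S$.

For $j\ge3$, choose the boundary components of $\Sigma_{j-1}$ being glued to lie on $\Sigma_{j-2}$. There are always enough: each attached pair of pants uses one, and for $g\ge3$ the surface $\Sigma_{2g-3}$ has at least three. Call one end of $\rho_j$ on $\Sigma_{j-1}$ *near* and the other end *far*.

Only this pattern matters, and we reuse the names after collisions. If the description calls for a merging followed at once by a cutting of the same piece, the two form a single collision.

*Errands.* Suppose a piece $C$, not a pair of pants, has ends of two different edges $\rho$ and $h$, with walks $w\ne1$ and $p$. An *errand along $\rho$* consists of these moves.

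1. Cut from $C$, along a new edge $d$, a pair of pants $Y$ bearing these two ends. The remainder $C'$ stays where it is.
2. Send $Y$ along $w$, cancelling $\rho$ completely and lengthening $d$.
3. Collide $Y$ along $\rho$ with the piece at the other end, which may be $C'$. Cut the result in the same pattern.
4. Send the new $Y$ back along $\bar w$, cancelling $d$ and lengthening the new $\rho$.
5. Merge $Y$ with $C'$ along $d$.

Only the walk of $h$ has changed. If $w=a_1a_2a_3$, an errand can make either of the replacements

$$a_1p'\ \longleftrightarrow\ a_1a_2\bar a_2p'.\tag{$*$}$$

For the forward replacement, cancel $a_1$ on the way out and $\bar a_3$ on the way back. For the reverse, cancel $a_1a_2$ on the way out and $\bar a_3\bar a_2$ on the way back. In both cases the intermediate walk is $\bar a_3\bar a_2p'$.

*Routines.* For $2\le j\le\xi$ we define *routine $j$* on an interval $[L,R]$ of length $m^{j-1}$. It starts with $\Sigma_j$ cut along $\rho_j$ only, placed at $L$, and with $\rho_j$ carrying $L\to R\to L$. It finishes with the same pattern at $R$, and with $\rho_j$ carrying $R\to L\to R$.

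The routine also carries each end on $\partial\Sigma_j$ from $L$ to $R$. A near end has the initial segment $L\to R$ of its walk cancelled. A far end has $R\to L$ placed in front of its walk. When a routine is called below, the walks of its near ends do begin with $L\to R$.

*Routine 2.* Let $h_1,h_2$ be the two ends on $\partial\Sigma_2$. Suppose $\Sigma_1$ is at $x<R$ and $\rho_2$ carries $x\to R\to L\to x$. Write this walk as $st$, where $s$ is the step from $x$ to $x+1$.

Cut $\Sigma_1$ along a new edge $d$ into two pairs of pants. The first bears the start of $\rho_2$ and $h_1$; the second bears the other end of $\rho_2$ and $h_2$. Send the first along $s$ and the second along $\bar t$, both cancelling $\rho_2$ and lengthening $d$. Carry $h_1$ along $s$ as required, and let the walk $p$ of $h_2$ become $tp$. Merge the two at $x+1$ along $\rho_2$. The edge $d$ carries $ts$; rename it $\rho_2$.

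Next cut off a pair of pants bearing the start of this loop and $h_2$, leaving the remainder stationary. Send it along $ts$, cancelling the loop and lengthening the new edge. At $h_2$ cancel $t$, or $ts$ if it is a near end. Merge along the old loop, and call the new one $\rho_2$.

Now $\Sigma_1$ is at $x+1$, the loop carries $(x+1)\to R\to L\to(x+1)$, and $h_1,h_2$ have been carried one step as required. Repeat until $x=R$.

*Routine $j\ge3$.* Divide $[L,R]$ into $m$ equal intervals and treat them from left to right. On reaching $[x,y]$, the piece $\Sigma_{j-1}$ is at $x$, and the walk of the near end of $\rho_j$ begins $x\to R\to L$. Put $a=x\to y$, and do the following.

1. Cut along a new $\rho_{j-1}$. By one errand along $\rho_j$, change its trivial walk to $a\bar a$.
2. Run routine $j-1$ on $[x,y]$. Now $\rho_{j-1}$ carries $\bar aa$. The walk of $\rho_j$ begins with $u\bar a$, where $u=y\to R\to y$.
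3. By three errands along $\rho_j$, using $(*)$, change the walk of $\rho_{j-1}$ from $\bar aa$ to $u\bar aa$, then to $u$, then to the trivial walk. Merge along $\rho_{j-1}$.

All these errands start from the piece $\Sigma_{j-2}$, which bears the near ends of both edges. After the last interval, send $Z_j$, if there is one, from $L$ to $R$. It lengthens $\rho_j$ and carries its other two ends as required. This completes routine $j$.

*Verification.* Our movie is routine $\xi$ on $[0,m^{\xi-1}]$. Condition (M1) holds by construction. Condition (M2) holds because each new edge is lengthened by a travelling pair of pants.

For (M3), the far end of $\rho_j$ lies on $C'$ or on $Z_j$ during each errand along it, and neither has travelled. So each side of each collision has a stationary piece, with three exceptions:

- the simultaneous departure of two pairs of pants in routine 2;
- their arrival;
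- the outgoing side of the collision creating the piece $Z_j$ that later travels.

These have marked edges of the second kind, namely $d$, $\rho_2$ and $\rho_j$. The first two provide one at every integer in $[0,m^{\xi-1}]$.

Only pairs of pants travel. The walk followed in an errand crosses any half-integer at most twice. So routine $j\geq 3$ crosses it at most $16m+1$ times, apart from its subroutines. Routine 2 crosses it at most $4m$ times. Each half-integer lies in the interval of at most one call of each routine. The total is at most $17m(\xi-1)$. ∎

**Proof of the lower bounds in Theorem 2** The surfaces given by Propositions 11 and 12 have $b_1\le17m(3g-4)+2<51gm$. Taking $m=\lfloor b/51g\rfloor$ proves (a).

For (b), if $b<204$ use $3g-3$ disks in a handlebody. Otherwise put $h=\min(g,\lfloor b/102\rfloor)$ and $q=\lfloor g/h\rfloor$. Take the example of genus $h$ with $m=2$, which contains $2^{3h-4}$ surfaces. If $q=1$, use this manifold.

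If $q\ge2$, drill out the core of one copy of $U$. This curve misses the surfaces, is a core of a Heegaard handlebody, and is homotopically nontrivial. So its exterior is irreducible, has incompressible boundary, and has Heegaard genus at most $h$. Glue $q$ copies of the exterior to the product of a circle with a $q$-holed sphere. The result is closed and irreducible. Amalgamating Heegaard splittings gives one of genus $q+q(h-1)\le g$.

All the surfaces remain incompressible. None is parallel to a gluing torus, since it was incompressible before drilling. By Theorem B, therefore, no two are parallel. Thus

$$\mathcal C(g,b)\ge q\,2^{3h-4}\ge g\,2^{h-2},$$

which gives (b). ∎

**Estimates** For $b\ge g$, the binomial coefficient in (a) is at most $(5eb/g)^{3g-4}$. So there is an absolute constant $A'$ with

$$\Big(\frac b{102g}\Big)^{3g-4}\le\mathcal C(g,b)\le\Big(\frac{A'b}g\Big)^{3g-4}\qquad(b\ge102g).$$

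This gives the last assertion of Theorem 2 when $b/g$ exceeds a suitable constant. When $b/g$ is bounded, that assertion follows from (b) and the inequality $\mathcal C(g,b)\ge3g-3$.

Corollary 4 follows by taking $b=2h$. For large $h$ the examples have Heegaard genus exactly $g$, because they exceed the upper bound for smaller genus.

**Remarks** The closed examples have rank at most $g$. So in Theorem 3 the linear dependence on $r$ cannot be improved, and for $b\le r$ the exponential dependence on $b$ cannot be removed.

Theorem 2 determines $\mathcal C(g,b)$ up to a factor $2^{O(\min(g,b))}$; we have not determined this factor. We also do not know whether, for fixed rank, the size of a $b$-bounded collection is bounded by a polynomial in $b$.
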